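\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smooth surfaces with large Picard number]{Smooth surfaces with larger Picard number than the Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complex Fermat surface of degree $d$ has Picard number $3d^2+O(d)$. We show that this is not the fastest possible growth for smooth surfaces in projective $3$-space. Using Dickson polynomials, we write down for each $d\geq 3$ a smooth surface of degree $d$, defined over $\Q$, whose geometric Picard number is at least $\frac72d^2-O(d)$. It exceeds that of the Fermat surface for all large $d$, and for every $d\geq 7$ prime to $6$.
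\end{abstract}

\maketitle


\section{Introduction}

By the theorem of Noether and Lefschetz, a very general surface of degree $d\geq 4$ in $\PP^3_\C$ has Picard number one. Much less is understood about how large the Picard number can be. Let $\rho(X)$ denote the rank of the N\'eron-Severi group $\NS(X)$ of a smooth complex projective surface $X$, and let $\rho_{\max}(d)$ be the maximum of $\rho(X)$ over all smooth surfaces $X\subset\PP^3_\C$ of degree $d$. Hodge theory gives
\begin{equation}
\label{eq:hodge}
\rho_{\max}(d)\leq h^{1,1}=\tfrac13\, d\,(2d^2-6d+7).
\end{equation}
Equality holds for $d\leq 4$ and for $d=6$; we refer to Beauville \cite{beauville} for a survey of surfaces attaining the Hodge bound.

In large degree, the standard lower bound comes from the Fermat surface
$$
F_d:\quad x^d+y^d+z^d+w^d=0,
$$
which contains $3d^2$ lines. Its Picard number was determined by Shioda \cite{shioda82} and Aoki \cite{aoki}. Their results imply that
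\begin{equation}
\label{eq:fermat}
\rho(F_d)=3d^2+O(d),\qquad\text{and}\qquad \rho(F_d)=3(d-1)(d-2)+1\ \text{ if }\gcd(d,6)=1.
\end{equation}
Other special surfaces have been studied, among them the Delsarte surfaces \cite{shioda86} and the surfaces $f(x,y)=g(z,w)$, which contain many lines \cite{BS07,BS08}. As far as we know, no sequence of smooth surfaces with a leading coefficient larger than $3$ has been described. This raises the question of whether the Fermat surfaces are asymptotically extremal, that is, whether $\rho_{\max}(d)\sim 3d^2$. The purpose of this paper is to show that they are not.

Let $D_d\in\Z[x,q]$ be the Dickson polynomial, which is characterized by the identity
\begin{equation}
\label{eq:dickson}
D_d(u+v,uv)=u^d+v^d.
\end{equation}
Note that $D_d(x,zw)$ is homogeneous of degree $d$ in $x,z,w$. We prove the following statement.

\begin{theorem}
\label{thm:main}
Let $d\geq 3$, and let $X_d\subset\PP^3_\C$ be the surface of degree $d$ with equation
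$$
D_d(x,zw)+D_d(y,zw)+z^d+w^d=0.
$$
\begin{enumerate}
\item[(i)] The surface $X_d$ is smooth.
\item[(ii)] If $d$ is odd, then
$$
\rho(X_d)\geq 3(d-1)(d-2)+1+\tfrac12(d-1)(d-5).
$$
\item[(iii)] If $d$ is even, then
$$
\rho(X_d)\geq \tfrac72d^2-15d+9.
$$
\end{enumerate}
In particular, $\liminf_{d\to\infty}\rho_{\max}(d)/d^2\geq 7/2$.
\end{theorem}

Comparing with \eqref{eq:fermat}, we see that $\rho(X_d)>\rho(F_d)$ for all sufficiently large $d$, and for all $d\geq 7$ prime to $6$. For example, the septic
$$
x^7+y^7+z^7+w^7-7zw(x^5+y^5)+14z^2w^2(x^3+y^3)-7z^3w^3(x+y)=0
$$
has Picard number at least $97$, whereas $\rho(F_7)=91$. In degrees $11$ and $13$ we obtain the lower bounds $301$ and $445$, against $271$ and $397$ for the Fermat surfaces.

Smoothness and characteristic zero are both essential to the question. If nodes are allowed, the exceptional curves on the resolutions of Chmutov's surfaces \cite{chmutov} already give Picard numbers of order $d^3$. In characteristic $p$, the same order of growth is reached by supersingular Fermat surfaces \cite{SK79}. We also stress that Theorem~\ref{thm:main} is a lower bound. We do not compute $\rho(X_d)$ exactly, and we do not know whether $\rho_{\max}(d)/d^2$ is bounded.

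The divisor classes behind Theorem~\ref{thm:main} are explicit. By \eqref{eq:dickson} we have
$$
D_d(\lambda z+\lambda^{-1}w,zw)=\lambda^dz^d+\lambda^{-d}w^d.
$$
Hence $X_d$ contains the $2d^2$ lines
$$
x=\lambda z+\lambda^{-1}w,\qquad y=\mu z+\mu^{-1}w,
$$
where $\lambda^d$ and $\mu^d$ are the two primitive cube roots of unity, in either order. This is fewer than the Fermat surface has. The loss is more than made up for by three families of about $d^2/2$ conics each. Along each of these conics, one of the three terms $D_d(x,zw)$, $D_d(y,zw)$, $z^d+w^d$ vanishes and the other two cancel.

These curves give a bound which is uniform in $d$, and from which Theorem~\ref{thm:main} follows by counting. To state it, we put
\begin{align*}
R_d&:=\{(r,k)\in(\Z/d\Z)^2\mid 2r,\ 2k,\ r\pm k,\ r\pm 2k\text{ are all nonzero}\},\\
R'_d&:=\{k\in\Z/d\Z\mid 3k\neq0\text{ and }4k\neq 0\}.
\end{align*}

\begin{proposition}
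\label{prop:count}
For every $d\geq 3$ we have
$$
\rho(X_d)\geq 1+2(d-1)(d-2)+2\left\lfloor\frac{d-1}{2}\right\rfloor+\frac32\,|R_d|+2\,|R'_d|.
$$
\end{proposition}

The point to be proved is that the lines and conics satisfy only $O(d)$ independent relations. For the Fermat surface, one does this by splitting the cohomology into eigenspaces under a group $(\Z/d\Z)^3$ of diagonal automorphisms. We borrow this method from Shioda \cite{shioda82}; see also \cite{SSvL}. In our case such a group is available on a Galois cover $S\to X_d$ of degree four, so we bound the eigenspaces of $\NS(S)\otimes\C$ from below and then take invariants under the Galois group. The idea of computing a Picard number on a more symmetric cover is also due to Shioda \cite{shioda86}.

The other ingredients are classical too. Chebyshev polynomials, of which the $D_d$ are the homogeneous versions, and their generalizations were used by Chmutov \cite{chmutov} to construct surfaces with many singular points. The factorization of $D_d(x,q)+D_d(y,q)$ which underlies our conics goes back to Davenport, Lewis and Schinzel \cite{DLS}. In trigonometric terms, our two kinds of curves correspond to the two elementary ways in which a sum of three cosines vanishes identically; compare Conway and Jones \cite{CJ}.


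\section{Proofs}

All varieties are defined over $\C$. We fix the following notation.

\begin{enumerate}
\item $d\geq 3$ is an integer, $X:=X_d$, and $\omega$ is a primitive cube root of unity.
\item $S\subset\PP^5$ is defined, in coordinates $(u_1:v_1:u_2:v_2:u_3:v_3)$, by
$$
u_1v_1=u_2v_2=u_3v_3,\qquad \sum_{i=1}^3\,(u_i^d+v_i^d)=0.
$$
\item For $i=1,2$, $s_i$ is the involution of $S$ which exchanges $u_i$ and $v_i$. The group generated by $s_1$ and $s_2$ is denoted by $W\simeq(\Z/2\Z)^2$.
\item $G$ is the group of triples $(\alpha,\beta,\tau)$ of $d$-th roots of unity. It acts on $S$ by
\begin{equation}
\label{eq:action}
(u_1:v_1:u_2:v_2:u_3:v_3)\mapsto(\alpha u_1:\tau\alpha^{-1}v_1:\beta u_2:\tau\beta^{-1}v_2:u_3:\tau v_3).
\end{equation}
\item The character $(\alpha,\beta,\tau)\mapsto\alpha^a\beta^b\tau^k$ of $G$ is identified with the triple $(a,b,k)\in(\Z/d\Z)^3$.
\end{enumerate}


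\subsection{The Galois cover}

\begin{lemma}
\label{lem:smooth}
The surface $X$ is smooth, and $S$ is a smooth complete intersection of type $(2,2,d)$.
\end{lemma}

\begin{proof}
Let $F$ be the polynomial defining $X$, and suppose that $F$ and its partial derivatives vanish at $(x,y,z,w)\in\C^4$. Put $q=zw$ and $(u_3,v_3)=(z,w)$. Write $x=u_1+v_1$ and $y=u_2+v_2$, with $u_1v_1=u_2v_2=q$. Applying the operator $u\partial_u-v\partial_v$ to \eqref{eq:dickson}, we find that
$$
(u-v)\,\frac{\partial D_d}{\partial x}(u+v,uv)=d\,(u^d-v^d).
$$
Moreover $z\,\partial_zF-w\,\partial_wF=d\,(z^d-w^d)$. It follows that $u_i^d=v_i^d$ for $i=1,2,3$. The three numbers $u_i^d$ therefore have the same square $q^d$, and $0=F=2(u_1^d+u_2^d+u_3^d)$ is an odd multiple of $2u_3^d$. Thus all the $u_i$ and $v_i$ are zero, and $(x,y,z,w)=0$. This shows that $X$ is smooth.

Now take a point of the affine cone over $S$ at which the differentials of the three equations are linearly dependent, and let $q$ be the common value of the products $u_iv_i$. There are $c_1,c_2,c_3,e\in\C$, not all zero, such that $c_1+c_2+c_3=0$ and
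$$
c_iv_i=e\,u_i^{d-1},\qquad c_iu_i=e\,v_i^{d-1}\qquad(i=1,2,3).
$$
If $e=0$, then at least two of the $c_i$ are nonzero, so two of the pairs $(u_i,v_i)$ vanish. The third pair satisfies $uv=0$ and $u^d+v^d=0$, so it vanishes as well. If $e\neq0$, we may take $e=1$, and then $u_i^d=v_i^d=c_iq$. If $q$ were nonzero, we would get $c_i^2=q^{d-2}\neq0$ for all $i$, which is incompatible with $c_1+c_2+c_3=0$. So $q=0$, and again all coordinates vanish. The Jacobian criterion gives the result.
\end{proof}

In particular $S$ is irreducible, with canonical bundle $\mathcal{O}_S(d-2)$. By adjunction, a line $L\subset S$ and a smooth conic $C\subset S$ satisfy
\begin{equation}
\label{eq:selfint}
L^2=-d,\qquad C^2=2-2d.
\end{equation}

\begin{lemma}
\label{lem:quotient}
The formula $(x:y:z:w)=(u_1+v_1:u_2+v_2:u_3:v_3)$ defines a morphism $\pi:S\to X$ which identifies $X$ with $S/W$.
\end{lemma}

\begin{proof}
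If the four linear forms vanish at a point of the cone over $S$, then $u_i+v_i=u_iv_i=0$ for all $i$, so this point is the origin. Hence $\pi$ is a morphism, and its image lies in $X$ by \eqref{eq:dickson}. Let $(x:y:z:w)$ be a point of $X$. Its preimages are obtained by ordering the roots $u_1,v_1$ of $T^2-xT+zw$ and the roots $u_2,v_2$ of $T^2-yT+zw$. They form a single $W$-orbit. So $S/W\to X$ is a bijective morphism of complex projective varieties with smooth target, hence an isomorphism.
\end{proof}


\subsection{Eigenspaces and invariants}

Let $V:=\NS(S)\otimes\C$, and let $\langle\ ,\ \rangle$ be the Hermitian form on $V$ which extends the intersection pairing. We decompose $V=\bigoplus_\chi V_\chi$ into eigenspaces under $G$, and we put $m(\chi):=\dim V_\chi$.

The group $W$ normalizes $G$. Indeed, \eqref{eq:action} shows that conjugation by $s_1$ sends $(\alpha,\beta,\tau)$ to $(\tau\alpha^{-1},\beta,\tau)$, and that conjugation by $s_2$ sends it to $(\alpha,\tau\beta^{-1},\tau)$. Hence $W$ permutes the spaces $V_\chi$, and it acts on characters by
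\begin{equation}
\label{eq:Waction}
\begin{aligned}
s_1(a,b,k)&=(-a,\,b,\,k+a),\\
s_2(a,b,k)&=(a,\,-b,\,k+b),\\
s_1s_2(a,b,k)&=(-a,\,-b,\,k+a+b).
\end{aligned}
\end{equation}
We call a character \emph{free} if its stabilizer in $W$ is trivial. By \eqref{eq:Waction}, the character $(a,b,k)$ is free if and only if
\begin{equation}
\label{eq:free}
a\neq0,\qquad b\neq 0,\qquad (2a,\,a+b)\neq(0,0).
\end{equation}

\begin{lemma}
\label{lem:descent}
Let $\chi_1,\dots,\chi_n$ be free characters lying in distinct $W$-orbits. Then
$$
\rho(X)\geq 1+m(\chi_1)+\dots+m(\chi_n).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quotient}, we have $\sum_{s\in W}s(Z)=\pi^*\pi_*Z$ for every divisor $Z$ on $S$. So the space of invariants $V^W$ is contained in $\pi^*(\NS(X)\otimes\C)$, and $\rho(X)\geq\dim V^W$.

If $\chi$ is free, then $\xi\mapsto\sum_{s\in W}s(\xi)$ embeds $V_\chi$ into the invariants of $\bigoplus_{s\in W}V_{s\chi}$. Distinct orbits give independent subspaces of $V$. Finally, the hyperplane class is a nonzero $W$-invariant element in the eigenspace of the trivial character, which is not free.
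\end{proof}


\subsection{Lines}

For $\lambda,\mu\in\C$ such that $\{\lambda^d,\mu^d\}=\{\omega,\omega^2\}$, let $L(\lambda,\mu)\subset\PP^5$ be the line
$$
u_1=\lambda u_3,\qquad v_1=\lambda^{-1}v_3,\qquad u_2=\mu u_3,\qquad v_2=\mu^{-1}v_3.
$$
It lies on $S$, because $1+\lambda^d+\mu^d=1+\lambda^{-d}+\mu^{-d}=0$.

\begin{lemma}
\label{lem:lines}
We have $m(a,b,0)\geq 2$ for all $a,b\in\Z/d\Z$.
\end{lemma}

\begin{proof}
At any point of $L(\lambda,\mu)$, one of $u_3$ and $v_3$ is nonzero, so the point determines $\lambda$ and $\mu$. The $2d^2$ lines $L(\lambda,\mu)$ are therefore pairwise disjoint. By \eqref{eq:selfint}, their classes are linearly independent in $V$.

The element $(\alpha,\beta,\tau)$ of $G$ maps $L(\lambda,\mu)$ to $L(\alpha\lambda,\beta\mu)$. Thus there are two $G$-orbits of lines, and the stabilizer of each line is the subgroup $\alpha=\beta=1$. In the corresponding permutation representation, each character which is trivial on this subgroup occurs twice.
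\end{proof}


\subsection{Conics}

Let $(i,j,l)$ be one of the triples $(1,2,3)$, $(2,3,1)$, $(1,3,2)$. For $\gamma,\delta\in\C$ such that $\gamma^d=\delta^d=-1$, let $P_{ij}(\gamma,\delta)\subset\PP^5$ be the plane
$$
u_i=\gamma u_j,\qquad v_i=\gamma^{-1}v_j,\qquad v_l=\delta u_l.
$$
It has coordinates $(u_j:v_j:u_l)$. Let $C_{ij}(\gamma,\delta)\subset P_{ij}(\gamma,\delta)$ be the smooth conic $u_jv_j=\delta u_l^2$. Along this conic the three products $u_1v_1,u_2v_2,u_3v_3$ agree, and
$$
u_i^d+u_j^d=v_i^d+v_j^d=u_l^d+v_l^d=0.
$$
So $C_{ij}(\gamma,\delta)$ lies on $S$.

By \eqref{eq:action}, an element $g=(\alpha,\beta,\tau)$ of $G$ maps $C_{ij}(\gamma,\delta)$ to $C_{ij}(\varphi_{ij}(g)\gamma,\psi_{ij}(g)\delta)$, where $\varphi_{ij}$ and $\psi_{ij}$ are the characters listed below. For $r,k\in\Z/d\Z$ we put $\chi_{ij}(r,k):=\varphi_{ij}^r\psi_{ij}^k$.
$$
\renewcommand{\arraystretch}{1.25}
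\begin{array}{c|c|c|c}
ij&\varphi_{ij}&\psi_{ij}&\chi_{ij}(r,k)\\ \hline
12&\alpha\beta^{-1}&\tau&(r,-r,k)\\
23&\beta&\tau\alpha^{-2}&(-2k,r,k)\\
13&\alpha&\tau\beta^{-2}&(r,-2k,k)
\end{array}
$$

Fix $\eta\in\C$ with $\eta^d=-1$, and define
$$
e_{ij}(r,k):=\sum_{\gamma,\delta}\,(\gamma/\eta)^{-r}(\delta/\eta)^{-k}\,[C_{ij}(\gamma,\delta)]\ \in V.
$$
This class lies in the eigenspace of $\chi_{ij}(r,k)$, and its $d^2$ coefficients have absolute value one.

\begin{lemma}
\label{lem:conics}
If $k\neq0$, then $\langle e_{ij}(r,k),e_{ij}(r,k)\rangle=-2d^3$. In particular $m(\chi_{ij}(r,k))\geq1$.
\end{lemma}

\begin{proof}
Consider two distinct conics $C_{ij}(\gamma,\delta)$ and $C_{ij}(\gamma',\delta')$. If $\gamma\neq\gamma'$, a common point satisfies $u_j=v_j=0$, hence also $u_l=0$. So the conics are disjoint. If $\gamma=\gamma'$ and $\delta\neq\delta'$, the two planes meet along the line $u_l=0$, on which both conics cut out the reduced scheme $u_jv_j=0$. So the intersection number is $2$.

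Together with \eqref{eq:selfint}, this shows that any class $e=\sum c(\gamma,\delta)[C_{ij}(\gamma,\delta)]$ satisfies
$$
\langle e,e\rangle=-2d\sum_{\gamma,\delta}|c(\gamma,\delta)|^2+2\sum_\gamma\Big|\sum_\delta c(\gamma,\delta)\Big|^2.
$$
For $e=e_{ij}(r,k)$, the first term is $-2d^3$. The second one is zero, since $\sum_\delta(\delta/\eta)^{-k}=0$ when $k\neq0$.
\end{proof}

Some characters belong to more than one of the three families. The next lemma is needed only for the linear term in our bounds.

\begin{lemma}
\label{lem:twoconics}
If $k\neq0$, then $m(-2k,2k,k)\geq2$.
\end{lemma}

\begin{proof}
We have $(-2k,2k,k)=\chi_{12}(-2k,k)=\chi_{23}(2k,k)$. It is therefore enough to show that $e:=e_{12}(-2k,k)$ and $e':=e_{23}(2k,k)$ are linearly independent.

On the intersection of the planes $P_{12}(\gamma,\delta)$ and $P_{23}(\gamma',\delta')$ we have
$$
v_3=\delta u_3,\qquad u_2=\gamma'u_3,\qquad v_2=\frac{\delta}{\gamma'}\,u_3,\qquad u_1=\gamma\gamma'u_3,\qquad v_1=\frac{\delta}{\gamma\gamma'}\,u_3,
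$$
as well as $v_1=\delta'u_1$. So the planes meet in one reduced point if $\delta=\delta'(\gamma\gamma')^2$, and are disjoint otherwise. It follows that the intersection number of $C_{12}(\gamma,\delta)$ and $C_{23}(\gamma',\delta')$ is $0$ or $1$, and that it is nonzero for at most $d^3$ quadruples $(\gamma,\delta,\gamma',\delta')$. Hence $|\langle e,e'\rangle|\leq d^3$. By Lemma~\ref{lem:conics}, the Gram determinant of $e$ and $e'$ is at least $4d^6-d^6>0$.
\end{proof}


\subsection{Proof of Proposition~\ref{prop:count}}

In order to tell orbits apart, we use ten linear forms in $(a,b,k)$, arranged in four groups:
\begin{align*}
\Lambda&=(k,\ k+a,\ k+b,\ k+a+b), & \Gamma_{12}&=(a+b,\ a-b),\\
\Gamma_{23}&=(a+2k,\ a+2b+2k), & \Gamma_{13}&=(b+2k,\ 2a+b+2k).
\end{align*}
By \eqref{eq:Waction}, the group $W$ permutes the forms within each group, up to sign. The two forms of $\Gamma_{12}$ are exchanged by $s_1$ and by $s_2$, those of $\Gamma_{23}$ by $s_2$ and by $s_1s_2$, and those of $\Gamma_{13}$ by $s_1$ and by $s_1s_2$. In particular, the number of forms in a given group which vanish at $\chi$ depends only on the $W$-orbit of $\chi$. The values of the forms at the characters $\chi_{ij}(r,k)$ are the following.
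\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\chi_{12}(r,k)&\chi_{23}(r,k)&\chi_{13}(r,k)\\ \hline
\Lambda&k,\ k+r,\ k-r,\ k&k,\ -k,\ k+r,\ r-k&k,\ k+r,\ -k,\ r-k\\
\Gamma_{12}&0,\ 2r&r-2k,\ -r-2k&r-2k,\ r+2k\\
\Gamma_{23}&r+2k,\ 2k-r&0,\ 2r&r+2k,\ r-2k\\
\Gamma_{13}&2k-r,\ r+2k&r+2k,\ r-2k&0,\ 2r
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We exhibit three disjoint collections of free orbits.

The first collection consists of the orbits of the free characters of the form $(a,b,0)$. On each of these orbits some form of $\Lambda$ vanishes, and $m\geq2$ by Lemma~\ref{lem:lines}. By \eqref{eq:Waction} and \eqref{eq:free}, the $(d-1)(d-2)$ characters $(a,b,0)$ with $a$, $b$ and $a+b$ nonzero are free, and each of them is the only member of its orbit with $k=0$. The remaining free characters with $k=0$ are the $(a,-a,0)$ with $2a\neq0$. Two of these lie in the same orbit exactly when they are equal or opposite. So the first collection has
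$$
(d-1)(d-2)+\left\lfloor\frac{d-1}{2}\right\rfloor
$$
elements.

The second collection consists of the orbits of the characters $\chi_{ij}(r,k)$ with $(r,k)\in R_d$. These characters are free by \eqref{eq:free}, and they satisfy $m\geq1$ by Lemma~\ref{lem:conics}. According to \eqref{eq:table}, exactly one of the ten forms vanishes at such a character, namely the first form of $\Gamma_{ij}$. Hence these orbits do not belong to the first collection, and different values of $ij$ give different orbits.

Fix $ij$. The map $(r,k)\mapsto\chi_{ij}(r,k)$ is injective. Two elements of $W$ exchange the forms of $\Gamma_{ij}$, so the first of these forms is nonzero at two of the four members of each orbit under consideration. Each such orbit therefore contains at most two of the characters $\chi_{ij}(r,k)$. We conclude that the second collection has at least $\frac32|R_d|$ elements.

The third collection consists of the orbits of the characters $(-2k,2k,k)$ with $k\in R'_d$. They are free because $4k\neq0$, and they satisfy $m\geq2$ by Lemma~\ref{lem:twoconics}. The forms of $\Lambda$ take the nonzero values $k,-k,3k,k$ at such a character, while the first forms of both $\Gamma_{12}$ and $\Gamma_{23}$ vanish. So these orbits belong to neither of the previous collections. The other members of the orbit of $(-2k,2k,k)$ are
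$$
(2k,2k,-k),\qquad(-2k,-2k,3k),\qquad(2k,-2k,k).
$$
Since $4k\neq0$, none of them has the form $(-2k',2k',k')$. So the third collection has $|R'_d|$ elements.

The proposition now follows from Lemma~\ref{lem:descent}.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) is contained in Lemma~\ref{lem:smooth}. For the other parts, observe that $R_d$ is the complement in $(\Z/d\Z)^2$ of the union of the six subgroups
$$
\{2r=0\},\quad\{2k=0\},\quad\{r=k\},\quad\{r=-k\},\quad\{r=2k\},\quad\{r=-2k\}.
$$

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $d$ be odd. Each of the six subgroups has order $d$, so
$$
|R_d|\geq d^2-1-6(d-1)=(d-1)(d-5).
$$
If $3\nmid d$, then $|R'_d|=d-1$. If $3\mid d$, then $|R'_d|=d-3$. In that case each of the four points $(\pm k,k)$ with $k$ of order $3$ lies in two of the subgroups, so that $|R_d|\geq(d-1)(d-5)+4$. In both cases,
$$
\tfrac32|R_d|+2|R'_d|\geq\tfrac32(d-1)(d-5)+2(d-1).
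$$
Proposition~\ref{prop:count} then gives
$$
\rho(X)\geq1+(d-1)\Big(2(d-2)+1+\tfrac32(d-5)+2\Big)=1+\tfrac12(d-1)(7d-17),
$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Let $d$ be even. The first two subgroups have order $2d$, and their union has $4d-4$ elements. Each of the other four has order $d$, and meets this union at least in its two points with $2k=0$. Hence
$$
|R_d|\geq d^2-(4d-4)-4(d-2)=d^2-8d+12.
$$
At most six elements of $\Z/d\Z$ are killed by $3$ or by $4$, so $|R'_d|\geq d-6$. Proposition~\ref{prop:count} gives
$$
\rho(X)\geq1+2(d-1)(d-2)+(d-2)+\tfrac32(d^2-8d+12)+2(d-6)=\tfrac72d^2-15d+9,
$$
as claimed.
\end{proof}

\begin{remark}
For $d=3$ the sets $R_d$ and $R'_d$ are empty, and Proposition~\ref{prop:count} gives $\rho(X_3)\geq7$, which is the Picard number of a smooth cubic surface. For $d=5$ it gives $\rho(X_5)\geq37=\rho(F_5)$.
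\end{remark}


\end{document}
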